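# A short proof of the recursive characterisation of skew morphisms of cyclic groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bachratý and Hagara proved that a proper skew morphism of $\mathbb Z_n$ is determined by one element of $\mathbb Z_n$ and two smaller skew morphisms. We give a short, self-contained proof of a more precise statement. Either the skew morphism is a root of a smaller one and satisfies a first-order recurrence, or it is given by a closed formula in its derived skew morphism. The same formulas yield a short proof of a converse, with conditions that can be checked in linear time.

## 1. Introduction

A *skew morphism* of $\mathbb Z_n$ [JS] is a permutation $\varphi$ fixing $0$ such that for each $x$ there is an integer $\pi(x)$ with

$$\varphi(x+z)=\varphi(x)+\varphi^{\pi(x)}(z)\qquad\text{for all } z. \tag{1}$$

It is *proper* if it is not an automorphism. Let $\ell$ be its order. Iterating (1) shows that for each $y\in\mathbb Z_\ell$ there is a unique $\varphi'(y)\in\mathbb Z_\ell$, namely $\sum_{0\le i<y}\pi(\varphi^i(1))$, such that

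$$\varphi^y(1+z)=\varphi^y(1)+\varphi^{\varphi'(y)}(z)\qquad\text{for all } z. \tag{2}$$

The map $\varphi'$ is the *derived skew morphism* of Kovács and Nedela [KN]. A skew morphism of $\mathbb Z_k$ is *smaller* than $\varphi$ if $k<n$, or if $k=n$ and its order is less than $\ell$. A *reduction* of $\varphi$ is a smaller skew morphism obtained from $\varphi$.

### Previous work

An explicit classification of the skew morphisms of all cyclic groups is still open; see [H] for a recent account. The following recursive characterisation holds for every $n$.

**Theorem (Bachratý and Hagara [BH, Theorem 3.1]).** *Every proper skew morphism $\varphi$ of $\mathbb Z_n$ is uniquely determined by an element $h\in\mathbb Z_n$ and two reductions $\alpha,\beta$ of $\varphi$.*

Their proof is the only one I know of. It follows the sequence $\varphi,\varphi',\varphi'',\dots$ down to an identity map, which defines two invariants, the *complexity* and the *auto-order*. An induction back up the sequence then produces $\beta$, which is a power or a restriction of $\varphi$ according to the parity of the complexity. The argument quotes six earlier results on orders, orbits, quotients, derived skew morphisms and powers [BH, 2.2 and 2.6–2.10]. Bachratý and Hagara also characterise the triples that occur, by conditions checkable in linear time. This takes several pages of further inductions [BH, Propositions 5.1 and 5.2].

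### Results

For a permutation $\alpha$ of $\mathbb Z_\ell$, let $m(\alpha)$ be the greatest common divisor of $\ell$ and all the differences $\alpha(y)-y$. Thus $m(\alpha)$ is the largest divisor of $\ell$ modulo which $\alpha$ is the identity.

**Theorem A.** *Let $\varphi$ be a skew morphism of $\mathbb Z_n$ of order $\ell>1$. Then $\ell<n$, and $\alpha=\varphi'$ is a skew morphism of $\mathbb Z_\ell$. Put $m=m(\alpha)$.*

*(a) If $m>1$, then $\beta=\varphi^m$ is a skew morphism of $\mathbb Z_n$ of order $\ell/m$. Writing $h=\varphi(1)$ and $\alpha(1)=1+jm$, we have*

$$\varphi(0)=0,\qquad \varphi(x+1)=h+\beta^{j}(\varphi(x)). \tag{3}$$

*(b) If $m=1$, then there is a unique $h\in\mathbb Z_n$ such that $\ell h=0$ and*

$$\varphi^y(x)=x+h\,(\alpha^x(y)-y)\qquad\text{for all } x,y. \tag{4}$$

In case (b) no second reduction is needed, and we put $\beta=\varphi^\ell=\mathrm{id}$. In both cases write $T(\varphi)=(h,\alpha,\beta)$.

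Theorem A contains the theorem of Bachratý and Hagara. Both $\alpha$ and $\beta$ are reductions of $\varphi$. The map $\alpha$ determines $m$, and hence which case applies. Then (3), or (4) with $y=1$, recovers $\varphi$ from $T(\varphi)$.

The main new point is the closed formula (b). Part (a) is a compressed form of the odd case of [BH], and (b) covers everything that (a) does not. Consequently the proof takes the derived skew morphism only once. It needs no induction, complexity or auto-order, and no kernels, quotients or restrictions of skew morphisms.

Sections 2 and 3 contain the entire proof and assume only elementary group theory. The other two sections are supplements. Section 4 gives a new, short converse for the triples $T(\varphi)$. Section 5 shows in a few lines that the particular triples chosen in [BH] also determine $\varphi$.

## 2. Two standard lemmas

Both lemmas are known. For the first, and for the description by group factorisations, see [KN, CJT, FHNSW, B]. The second, with its proof, is due to Itô [I].

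Permutations are composed from right to left. Let $a$ be the translation $z\mapsto z+1$ of $\mathbb Z_n$, and let $A=\langle a\rangle$. For a permutation $\varphi$ fixing $0$,

$$\varphi\text{ is a skew morphism}\iff A\langle\varphi\rangle\text{ is a group}. \tag{5}$$

Indeed, (1) says that $\varphi a^x=a^{\varphi(x)}\varphi^{\pi(x)}$, so it makes $A\langle\varphi\rangle$ closed under left multiplication by $a$ and $\varphi$. Conversely, if $\varphi a^x=a^u\varphi^v$, then evaluation at $0$ gives $u=\varphi(x)$, and (1) follows.

**Lemma 1.** *Let $\varphi$ be a skew morphism of $\mathbb Z_n$ of order $\ell$, where $n\ge2$, and let $\alpha=\varphi'$.*

*(i) The map $\alpha$ is a skew morphism of $\mathbb Z_\ell$ with $\alpha^n=\mathrm{id}$, and for all integers $x,y,z$,*

$$\varphi^y(x+z)=\varphi^y(x)+\varphi^{\alpha^x(y)}(z), \tag{6}$$

$$\alpha^x(y+z)=\alpha^x(y)+\alpha^{\varphi^y(x)}(z). \tag{7}$$

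*(ii) Two powers of $\varphi$ that agree at $1$ are equal. In particular $\ell<n$.*

*Proof.* Put $B=\langle\varphi\rangle$ and $G=AB$. Then $B$ is the stabiliser of $0$ in $G$, and $A\cap B=1$.

(i) The cosets $A\varphi^y$, for $y\in\mathbb Z_\ell$, partition $G$, and (2) gives $A\varphi^ya=A\varphi^{\alpha(y)}$. So $\alpha$ describes right multiplication by $a$ on these cosets. Hence it is a permutation fixing $0$, with $\alpha^n=\mathrm{id}$ and $\varphi^ya^x\in A\varphi^{\alpha^x(y)}$. Evaluation at $0$ identifies the factor in $A$:

$$\varphi^ya^x=a^{\varphi^y(x)}\varphi^{\alpha^x(y)}. \tag{8}$$

Evaluating (8) at $z$ gives (6). Multiplying (8) on the left by $A\varphi^z$ gives (7). The case $x=1$ of (7) says that $\alpha$ is a skew morphism.

(ii) Let $D$ be the stabiliser of $1$ in $B$. Then $a^{-1}Da$ fixes $0$, so it is a subgroup of the cyclic group $B$. It has the same order as $D$, so it equals $D$. Thus $D=a^xDa^{-x}$ fixes every $x$, and $D=1$. The cycle of $\varphi$ through $1$ therefore has length $\ell$, and it avoids $0$. ∎

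Write $g^s=s^{-1}gs$ and $[u,v]=u^{-1}v^{-1}uv$.

**Lemma 2 (Itô).** *If a group $G$ is a product $AB$ of two abelian subgroups, then $[G,G]$ is abelian.*

*Proof.* Let $u,s\in A$ and $v,t\in B$. The commutator $[u,g]$ depends only on $Ag$, and $[g,v]$ depends only on $Bg$. Since $G=AB=BA$, there are $v_1\in B$ and $u_1\in A$ with $v^s\in Av_1$ and $u^t\in Bu_1$. Then

$$[u,v]^{st}=[u,v_1]^t=[u_1,v_1]=[u_1,v]^s=[u,v]^{ts}.$$

So the commutators $[u,v]$ generate a normal subgroup. The quotient by it is abelian, so it is $[G,G]$. The same equation shows that each generator $[u,v]$ commutes with each generator $[s^{-1},t^{-1}]=st(ts)^{-1}$. ∎

## 3. Proof of Theorem A

By Lemma 1, $\ell<n$ and $\alpha$ is a skew morphism.

**(a)** Since $\alpha$ is the identity modulo $m$, each $\alpha^x(m)$ is a multiple of $m$. Thus (6) with $y=m$ says that $\beta=\varphi^m$ is a skew morphism. Its order is $\ell/m$ because $m$ divides $\ell$. By (2),

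$$\varphi(1+x)=\varphi(1)+\varphi^{1+jm}(x)=h+\beta^j(\varphi(x)).$$

**(b)** Let $G=A\langle\varphi\rangle$ and $M=[G,G]$. By (8) with $x=1$, the normal subgroup $MA$ contains every $\varphi^{\alpha(y)-y}$. Since $m=1$, it contains $\varphi$. Hence $G=MA$.

By Lemma 2, $M$ is abelian, so $\theta(g)=g^{-1}g^a$ is an endomorphism of $M$. Its image is normalised by $a$ and by $M$, so it is normal in $G$. Modulo this image, $a$ commutes with $M$, so $G/\theta(M)$ is abelian. Therefore $\theta(M)=M$, and since $M$ is finite, $\theta$ is injective. But $\theta$ kills $M\cap A$, so $M\cap A=1$. (This is a standard argument for abelian-by-cyclic groups.)

Thus $G=M\rtimes A$, and there is a homomorphism $\chi\colon G\to\mathbb Z_n$ with $\chi(a)=1$. Put $h=-\chi(\varphi)$, so that $\ell h=0$. Applying $\chi$ to (8) gives

$$x-hy=\varphi^y(x)-h\,\alpha^x(y),$$

which is (4).

Finally, the difference of two admissible values of $h$ is annihilated by $\ell$ and by every $\alpha(y)-y$. Since $m=1$, it is zero. ∎

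## 4. The converse

Fix $n$. Let $h\in\mathbb Z_n$, let $\alpha$ be a skew morphism of $\mathbb Z_\ell$ with $1<\ell<n$ and $\alpha^n=\mathrm{id}$, and let $\beta$ be a skew morphism of $\mathbb Z_n$. Put $m=m(\alpha)$. Call $(h,\alpha,\beta)$ a *candidate* in either of the following cases, and attach to it a map $\varphi\colon\mathbb Z_n\to\mathbb Z_n$.

- $m>1$ and $\beta$ has order $\ell/m$. Define $\varphi$ by (3) for $0\le x\le n-2$, where $\alpha(1)=1+jm$.
- $m=1$, $\beta=\mathrm{id}$ and $\ell h=0$. Define $\varphi(x)=x+h(\alpha^x(1)-1)$.

By Lemma 1 and Theorem A, every triple $T(\psi)$ is a candidate, and its attached map is $\psi$.

**Theorem B.** *The map $\varphi$ attached to a candidate $(h,\alpha,\beta)$ is a skew morphism with $T(\varphi)=(h,\alpha,\beta)$ if and only if it is a permutation of order $\ell$ and the following holds.*

*(a) If $m>1$: $\ \varphi^m=\beta$, and $\varphi^y(2)=\varphi^y(1)+\varphi^{\alpha(y)}(1)$ for all $y\in\mathbb Z_\ell$.*

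*(b) If $m=1$: $\ \alpha^x(2)=\alpha^x(1)+\alpha^{\varphi(x)}(1)$ for all $x\in\mathbb Z_n$.*

*Constructing $\varphi$ and testing these conditions takes $O(n)$ arithmetic operations and table look-ups.*

*Proof.* Necessity follows from the definition of $T$, from (6) with $x=z=1$, and from (7) with $y=z=1$. We prove sufficiency.

(a) By (5), $N=A\langle\beta\rangle$ is a group. Put $g=a^h\beta^j\in N$, so that $\varphi(x)=g^x(0)$ for $0\le x<n$. Since $\varphi^m=\beta$, the map $\varphi$ is a bijection. Hence $g$ is an $n$-cycle and $\varphi a\varphi^{-1}=g$. Also $\varphi$ commutes with its power $\beta$. So $\varphi$ normalises $N$, and $A\langle\varphi\rangle=N\langle\varphi\rangle$ is a group. By (5), $\varphi$ is a skew morphism.

Comparing the second condition in (a) with (2) at $z=1$ gives $\varphi^{\varphi'(y)}(1)=\varphi^{\alpha(y)}(1)$. Since $\varphi$ has order $\ell$, Lemma 1(ii) gives $\varphi'=\alpha$. As $\varphi(1)=h$, we have $T(\varphi)=(h,\alpha,\beta)$.

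(b) Equation (2) for $\alpha$ reads $\alpha^x(1+y)=\alpha^x(1)+\alpha^{\alpha'(x)}(y)$. By the condition in (b), the powers $\alpha^{\alpha'(x)}$ and $\alpha^{\varphi(x)}$ agree at $1$. By Lemma 1(ii) they are equal, so

$$\alpha^x(1+y)=\alpha^x(1)+\alpha^{\varphi(x)}(y).$$

Now (4) follows by induction on $y\ge0$. It is trivial for $y=0$, and

$$\varphi^{y}(\varphi(x))=x+h\bigl(\alpha^x(1)-1\bigr)+h\bigl(\alpha^{\varphi(x)}(y)-y\bigr)=x+h\bigl(\alpha^x(1+y)-(1+y)\bigr).$$

In particular $\varphi^\ell=\mathrm{id}$ and $\varphi(0)=0$. From (4) we also get

$$\varphi^y(x)+\varphi^{\alpha^x(y)}(z)=x+z+h\bigl(\alpha^{x+z}(y)-y\bigr)=\varphi^y(x+z).$$

Taking $y=1$ shows that $\varphi$ is a skew morphism. Since it has order $\ell$, taking $x=1$ shows that $\varphi'=\alpha$. By the uniqueness in Theorem A(b), $T(\varphi)=(h,\alpha,\mathrm{id})$.

It remains to bound the running time. Euclid's algorithm, applied successively, finds $m$ in $O(\ell)$ operations in total. The cycles of a permutation can be tabulated in linear time, after which any power can be evaluated at any point in $O(1)$ operations. So we can construct $\varphi$, and check that it is a permutation, in $O(n)$ operations. Next we test $\varphi^m=\beta$ or the identity in (b), as appropriate. If this test succeeds, the arguments above show that $\varphi$ is a skew morphism, so its order is the length of its cycle through $1$. In case (a), a further $\ell$ equations remain to be checked. ∎

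Thus $T$ is a bijection from the non-identity skew morphisms of $\mathbb Z_n$ to the candidates satisfying Theorem B. Starting from identity maps, this constructs every skew morphism of every finite cyclic group exactly once.

**Example.** Take $n=6$, $h=2$, and $\alpha(y)=-y$ on $\mathbb Z_3$. Then $m=1$, and we obtain the skew morphism $x\mapsto x+2((-1)^x-1)$, which is $(1\;3\;5)$.

Now take this permutation of $\mathbb Z_6$ as $\alpha$, so that $m=2$ and $j=1$. With $n=9$, $h=5$ and $\beta(x)=4x$, the recurrence is $\varphi(x+1)=5+4\varphi(x)$. It gives $\varphi=(1\;5\;4\;2\;7\;8)(3\;6)$. Since $\varphi^2=\beta$, this is a skew morphism of $\mathbb Z_9$.

## 5. The triples of Bachratý and Hagara

The triple $T(\varphi)$ differs in general from the one in [BH, Theorems 4.3 and 4.4]. Their explicit statements also follow quickly from Lemma 1.

Let $\varphi\ne\mathrm{id}$ be a skew morphism of $\mathbb Z_n$. By Lemma 1, some iterated derived map $\varphi^{(c)}$ is an identity map. Take the least such $c$, and let $\mathbb Z_r$ be the group on which $\varphi^{(c)}$ acts. Then $r\ge2$, since $r$ is the order of $\varphi^{(c-1)}$. The numbers $c$ and $r$ are the complexity and auto-order of [BH]. Both can be read from $\alpha=\varphi'$.

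**Proposition C ([BH]).** *Let $\beta=\varphi^r$ if $c$ is odd, and let $\beta=\varphi|_{\langle r\rangle}$ if $c$ is even. Then $\beta$ is a reduction of $\varphi$, and $(\varphi(1),\alpha,\beta)$ determines $\varphi$.*

*Proof.* Equation (7) with $y=1$ says that $\varphi''$ is $\varphi$ taken modulo the order of $\alpha$, which divides $n$. Apply this repeatedly, going back from $\varphi^{(c)}$ two steps at a time.

If $c$ is odd, we find that $r$ divides the order of $\varphi$ and that $\alpha$ is the identity modulo $r$. The proof of Theorem A(a) then applies with $r$ in place of $m$.

If $c$ is even, we find that $r$ divides $n$ and that $\varphi$ preserves every coset of $\langle r\rangle$. By (1), $\beta$ is a skew morphism of this proper subgroup. The identity

$$\varphi(1+z)=\varphi(1)+\varphi^{\alpha(1)}(z)$$

determines $\varphi$ on the coset $i+1+\langle r\rangle$ from its restriction to $i+\langle r\rangle$. Starting from $\beta$ at $i=0$, it determines $\varphi$ everywhere. ∎
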